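\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The unavoidable subgraphs of triple systems\\ with low independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi, Cooper and Mubayi found
$K_4^{-(3)}$-free $3$-uniform hypergraphs with $N$ vertices, average degree $d$, and independence
number at most $2N/d^{1/2}$. We settle the same question for every finite family $\F$ of forbidden
$3$-uniform hypergraphs. If some member of $\F$ is contained in a hypergraph built from single edges by
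two explicit operations, then forbidding $\F$ forces an independent set of size $\omega(d)N/d^{1/2}$,
where $\omega(d)\to\infty$. Otherwise there are $\F$-free hypergraphs with arbitrarily large $d$ and
independence number at most $18N/d^{1/2}$. For $K_4^{-(3)}$ we lower the constant to $\sqrt2$, which is
best possible if Tur\'an's conjecture holds. We also show that $\omega(d)$ can grow more slowly than any
given iterated logarithm, and that the tight path with three edges has Ramsey number $r(P_3,t)=o(t^2)$.
\end{abstract}

\section{Introduction}
A \emph{$3$-graph} $H$ is a family of triples, called edges, on a finite vertex set $V(H)$.
Its independence number $\alpha(H)$ is the largest number of vertices that span no edge.
We say that $H$ is $\F$-free if no member of the family $\F$ is a subgraph of $H$, induced or not.
Forbidden $3$-graphs always have at least one edge, and logarithms are natural.
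By a theorem of Spencer~\cite{spencer}, a $3$-graph with $N$ vertices and average degree at most $d$, where
$d\ge1$, satisfies
\begin{equation}\label{spencer}
\alpha(H)\ge \frac23\cdot\frac{N}{d^{1/2}}.
\end{equation}
Disjoint unions of cliques have $\alpha(H)=(\sqrt2+o(1))N/d^{1/2}$, so the order of magnitude is correct.

For graphs the corresponding bound is $N/(d+1)$, and forbidding any fixed subgraph improves it by a factor
tending to infinity. This was proved for triangles by Ajtai, Koml\'os, and Szemer\'edi~\cite{aks} and in general
by Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi~\cite{aeks}; a recent preprint~\cite{openai} obtains a factor
of order $\log d$ in all cases. To measure the improvement for $3$-graphs, define
\[
\omega_\F(d)=\inf\Big\{\frac{\alpha(H)\,d^{1/2}}{|V(H)|}:\ H\text{ is $\F$-free with average degree at most }d\Big\},
\]
and write $\omega_F$ when $\F=\{F\}$. The following question was posed in \cite{aeks} for the complete
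$3$-graph $K_4^{(3)}$ and for $K_4^{-(3)}=\{abc,abd,acd\}$.

\begin{problem}\label{question}
For which $\F$ does $\omega_\F(d)\to\infty$?
\end{problem}

Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi~\cite{akpss} obtained a factor of order $\log^{1/2}d$ when all cycles
of length at most four are forbidden, and Duke, Lefmann, and R\"odl~\cite{dlr} did so for linear hypergraphs;
see \cite{dmv,yz} for recent work on the constants. Cooper and Mubayi~\cite{cmlist} obtained the same factor
when $K_4^{-(3)}$, $F_5=\{abc,abd,cde\}$, and $C_3=\{abc,cde,efa\}$ are all forbidden, and Li and
Postle~\cite{lp} extended this to higher uniformity. Basu, Dhawan, and Methuku~\cite{bdm} recently gained a power
of $\log\log N$ for $3$-graphs in which only $C_3$ is forbidden.

In the other direction, Cooper and Mubayi~\cite{cm} answered the original question by constructing
$K_4^{-(3)}$-free $3$-graphs with $\alpha(H)<2N/d^{1/2}$. The precise constant in their example is
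$\sqrt3+o(1)$. Nie~\cite{nie} observed that it also avoids every tight tree whose edges have no common vertex.

We answer Question~\ref{question} for every finite family. The answer is stated in terms of \emph{patterns}.
A pattern is a pair $(F,G)$, where $F$ is a $3$-graph and $G$ is a graph on the same vertex set.
We call the edges of $F$ and $G$ its triples and its pairs. The \emph{initial pattern} has three vertices $u,v,w$,
the triple $uvw$, and the pairs $uv$ and $uw$. We use two operations.
\begin{itemize}
\item \emph{Splitting.} Let $R$ be a set of vertices such that $G[R]$ is connected, and let $x\notin R$ have a
$G$-neighbor in $R$. To split the pattern at $x$ over $R$, take two copies of it that coincide on $R$ and are
otherwise disjoint, and let $x'$ be the second copy of $x$. Then add a new vertex $w$, the triple $xx'w$, and the
pairs $xx'$ and $xw$.
\item \emph{Gluing.} Given two disjoint patterns, identify a vertex of one with a vertex of the other.
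\end{itemize}
A pattern is \emph{basic} if it arises from the initial pattern by a sequence of splits, possibly empty. It is
\emph{splittable} if it is contained in a pattern obtained from basic patterns by repeated gluing.
A $3$-graph $F$ is splittable if $(F,G)$ is splittable for some $G$.

\begin{thm}\label{main}
Let $\F$ be a finite family of $3$-graphs.
\begin{enumerate}
\item[(a)] If no member of $\F$ is splittable, then $\omega_\F(d)\le18$ for all $d\ge1$.
\item[(b)] If some member of $\F$ is splittable, then $\omega_\F(d)\to\infty$.
\end{enumerate}
\end{thm}

Thus (a) extends the result of \cite{cm} to every finite family for which such a result is true, with one constant
for all of them. For $K_4^{-(3)}$ itself we improve the constant of \cite{cm}.

\begin{thm}\label{latin}
For every $n\ge3$ there is a $K_4^{-(3)}$-free $3$-graph $H$ on $N=n^2$ vertices that is regular of degree
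$d=\binom{n-1}{2}$ and has $\alpha(H)=2n<\sqrt2\,N/d^{1/2}$.
\end{thm}

These are exactly the order, degree, and independence number of $n$ disjoint copies of $K_n^{(3)}$.
Section~\ref{secconstr} contains the constructions for Theorems~\ref{latin} and~\ref{main}(a), and
Section~\ref{seclower} proves Theorem~\ref{main}(b). Section~\ref{secrelated} gives examples and applications to
Ramsey numbers and to a conjecture of Frieze and Mubayi. It also shows that a constant below $\sqrt2$
for large $d$ would refute Tur\'an's conjecture.

\section{$3$-uniform constructions}\label{secconstr}
\subsection{Construction from a Latin square}
The $3$-graph of \cite{cm} has vertex set $[n]\times[n]$ and edges $\{(i,j),(i,j'),(i',j)\}$ with $i<i'$ and
$j<j'$. We keep the shape of the edges, but give each row and column its own order.

\begin{proof}[Proof of Theorem~\ref{latin}]
The vertices of $H$ are the cells of a Latin square with symbols $1,\dots,n$. Write $\ell(u)$ for the symbol in
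cell $u$. Three cells form an edge $uvw$ with \emph{center} $u$ if $v$ is in the row of $u$, $w$ is in the column
of $u$, and
\[
\ell(v)<\ell(u)<\ell(w).
\]
For each cell $z$ and each set of three symbols including $\ell(z)$, exactly one edge through $z$ carries these symbols.
So $H$ is $\binom{n-1}2$-regular.

If $S$ is independent, then each of its cells has either the least symbol among the cells of $S$ in its row, or the
greatest symbol among the cells of $S$ in its column. Hence $|S|\le2n$. The cells with symbol $1$ or $2$ attain this
bound, and $2n<\sqrt2N/d^{1/2}$ because $d<n^2/2$.

Any two cells of an edge determine its center. If they share a row, the center is the one with the larger symbol,
and if they share a column, it is the one with the smaller symbol. Otherwise it lies in the row of the smaller and
the column of the larger. So three edges $abc,abd,acd$ would have the same center, which must be $a$. Of any two of
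$b,c,d$, one would then lie in the row of $a$ and the other in its column. This is impossible.
\end{proof}

\subsection{Frames}\label{secframes}
The construction for Theorem~\ref{main}(a) replaces rows and columns by many partitions, indexed by binary words.
A \emph{frame} of depth $k$ on a finite set $V$ consists of
\begin{itemize}
\item for each binary word $\sigma$ of length $0\le|\sigma|\le k$, a partition $\cP_\sigma$ of $V$ into nonempty
\emph{classes}, each of which is linearly ordered;
\item for each $\sigma$ with $|\sigma|<k$, a bipartite graph $B_\sigma$ with parts $\cP_{\sigma0}$ and $\cP_{\sigma1}$.
\end{itemize}
Classes of different partitions are regarded as different objects, and $[u]_\sigma$ is the class of $\cP_\sigma$
containing $u$. In the \emph{$3$-graph of the frame}, distinct vertices $u,v,w$ form an edge of \emph{type} $\sigma$ if
\[
v\text{ comes after }u\text{ in }[u]_\sigma\qquad\text{and}\qquad [u]_{\sigma0}[w]_{\sigma1}\in B_\sigma .
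\]
The \emph{pattern of the frame} consists of this $3$-graph and all pairs of vertices that lie in the same class or
in adjacent classes. We restrict a frame to a subset of $V$ by intersecting each class with the subset and discarding
empty classes. This gives the induced subpattern.

The \emph{incidence graph} $I$ of a frame has a node for each vertex and each class. Every vertex is joined to the
classes containing it, and $I$ also contains all the graphs $B_\sigma$. The frame is \emph{acyclic} if $I$ is a forest.
In that case an edge $uvw$ of type $\sigma$ gives a path
\begin{equation}\label{path}
v,\quad [u]_\sigma,\quad u,\quad [u]_{\sigma0},\quad [w]_{\sigma1},\quad w
\end{equation}
in $I$, so the pairs $uv$, $uw$, $vw$ are at distances $2$, $3$, $5$. Since paths in $I$ are unique, any two
vertices of an edge determine its type and their own roles in it, and $vw$ lies in no other edge.

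We show that acyclic frames contain only splittable $3$-graphs.

\begin{lemma}\label{closure}
The splittable patterns are closed under gluing, disjoint union, and splitting.
\end{lemma}

\begin{proof}
Closure under gluing is immediate. The disjoint union of two patterns is contained in the result of gluing them to
different vertices of the initial pattern.

Now split a splittable pattern $P$ at $x$ over $R$. Enlarging $P$ only enlarges the split, so we may assume that $P$ is
glued from basic patterns $P_1,\dots,P_s$. These pieces are arranged in a tree. Therefore each $R_i=R\cap V(P_i)$ is
empty or connected in the graph of $P_i$, and a vertex shared by two pieces that meet $R$ belongs to $R$.
It follows that the union of two copies of $P$ coinciding on $R$ is glued from the following patterns:
two copies of $P_i$ whenever $R_i=\emptyset$, and the union $Q_i$ of two copies of $P_i$ coinciding on $R_i$
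whenever $R_i\ne\emptyset$. The graph of a basic pattern is connected, so $Q_i$ equals $P_i$ or is contained in a split
of $P_i$. Finally, some $P_i$ contains a pair joining $x$ to $R$. Adding $w$, $xx'w$, $xx'$, and $xw$ to this $Q_i$
gives the split of $P_i$ at $x$ over $R_i$, which is basic.
\end{proof}

Identifying two nodes of a forest that have a common neighbor, and removing the repeated edge, gives another forest.
As in Stallings~\cite{stallings}, we call this a \emph{fold}.

\begin{lemma}\label{acyclic}
The pattern of an acyclic frame is splittable.
\end{lemma}

\begin{proof}
We use induction on $|V|$. By Lemma~\ref{closure}, we may assume that $I$ is connected.
If two classes have a common neighbor in some $B_\sigma$, merge them and concatenate their orders. This is a fold,
and it can only enlarge the pattern. So we may also assume that every class is adjacent to at most one other class.

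If all classes are singletons, then there are no triples and the pairs form a forest, so Lemma~\ref{closure} applies.
Otherwise choose $A\in\cP_\sigma$ with $|A|\ge2$ and $|\sigma|$ as large as possible. Let $x'$ be the last element of $A$
and $x$ the one before it. A triple containing $x$ and $x'$ has type $\sigma$, with $x$ in the role of $u$.
Classes indexed by longer words are singletons, so there is at most one such triple.

Suppose that there is such a triple $xx'w$. Delete from $I$ the edge between $w$ and $[w]_{\sigma1}$, and let $W\subset V$
be the set of vertices in the component of $w$. The only triple whose path \eqref{path} uses the deleted edge is
$xx'w$, and the only pair joining $W$ to $V\setminus W$ is $xw$. The pattern on $W$ is splittable by induction, and it
can be glued back at $w$. If there is no such triple, put $W=\emptyset$. In both cases, restrict the frame to
$V\setminus W$, which leaves $I$ connected, and call the resulting pattern $P$. It suffices to prove that $P^+$ is
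splittable, where $P^+$ is obtained from $P$ by adding a new vertex $w$, the triple $xx'w$, and the pair $xw$.

Remove the node $A$ from $I$. Let $U$ and $U'$ be the sets of vertices in the components of $x$ and $x'$, and let $R$
be the set of the other vertices of $P$. Every path from $U$ to $U'$ in $I$ contains $x,A,x'$. So $xx'$ is the only pair
joining $U$ to $U'$, and no triple of $P$ meets both sets. If $R=\emptyset$, then $P^+$ is obtained by gluing $P[U]$ and
$P[U']$ to the initial pattern, and we are done by induction.

Suppose that $R\neq\emptyset$. The elements of $A\setminus\{x,x'\}$, together with those of the class adjacent to $A$ if there is one, form a
clique in the graph of $P$ and are all adjacent to $x$. Following a path of $I$ towards $A$ shows that each vertex of $R$
is joined to this clique by a path of pairs inside $R$. Thus $R$ is connected and contains a neighbor of $x$.

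Identify $x$ and $x'$ to a single vertex $x^*$. For each $\tau\ne\sigma$, merge $[x]_\tau$ with $[x']_\tau$. These two classes
share only $x^*$, so their orders have a common extension. All these steps are folds, so we obtain an acyclic frame with
fewer vertices, and its pattern $P^*$ is splittable. Both $P[R\cup U]$ and $P[R\cup U']$ embed in $P^*$, with $R$ fixed
and with $x$ and $x'$ sent to $x^*$. Hence $P^+$ is contained in the split of $P^*$ at $x^*$ over $R$, and
Lemma~\ref{closure} completes the proof.
\end{proof}

\subsection{Construction from random frames}
Suppose that an independent set lies in few classes of $\cP_\sigma$. If $B_\sigma$ is a good expander, then most of the set must
lie in still fewer classes of $\cP_{\sigma0}$ or of $\cP_{\sigma1}$. We repeat this until the classes are singletons.
The classes shrink quickly enough that all the levels together have boundedly many times as many edges as the first.
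Short cycles are removed by the deletion method of Erd\H{o}s~\cite{erdos}.

\begin{lemma}\label{random}
Let $k\ge1$ and $g\ge2$, let $a_0=1,a_1,\dots,a_k$ be positive integers, and let
\[
\Lambda>\Lambda_0:=\sum_{i=0}^{k-1}\frac{6\cdot4^i}{a_i}\log\big(e\,2^{i+1}a_{i+1}\big),\qquad 1\le d\le\Lambda a_k^2 .
\]
Then there is a $3$-graph $H$ with average degree at most $d$ and $\alpha(H)\le2\Lambda^{1/2}|V(H)|/d^{1/2}$, in which
every set of at most $g$ vertices induces the $3$-graph of an acyclic frame of depth $k$.
\end{lemma}

\begin{proof}
Let $m\to\infty$ through multiples of $2^k$, with the other parameters fixed. Put $h_i=m/2^i$ and
$N=\lfloor m(d/\Lambda)^{1/2}\rfloor\le a_km$. For each word $\sigma$ of length $i\le k$, take $a_im$ boxes.
If $i<k$, place the elements of $[N]$ in these boxes independently and uniformly. If $i=k$, place them by a
uniformly random injection. For $|\sigma|=i<k$, join each box of $\sigma0$ to each box of $\sigma1$ with probability
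\[
q_i=\frac{2\log(e\,2^{i+1}a_{i+1})}{h_{i+1}} .
\]
All these choices are independent. The nonempty boxes, in the order inherited from $[N]$, are the classes of a frame.

Write $h=h_{i+1}$. The probability that some $h$ boxes of $\sigma0$ have no neighbor among some $h$ boxes of $\sigma1$ is at most
\[
\binom{a_{i+1}m}{h}^2e^{-q_ih^2}\le\frac{(e\,2^{i+1}a_{i+1})^{2h}}{2\pi h}\,e^{-q_ih^2}=\frac1{2\pi h}.
\]
So with probability $1-o(1)$ this happens for no $\sigma$. There are $O(m)$ vertices and boxes, and for fixed $j$ any
$j$ potential edges of $I$ are all present with probability $O(m^{-j})$. So the expected number of cycles in $I$ of length at most
$2^{k+1}g$ is $O(1)$, and with probability $1-o(1)$ there are at most $\log m$ of them. Each class has at most $\log m$
elements with probability $1-o(1/m)$, since its size is at most one or is binomial with bounded mean.
Finally, the expected number of edges in the $3$-graph is at most
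\[
\sum_{i=0}^{k-1}2^i\cdot\frac{N^2}{2a_im}\cdot Nq_i=\frac{\Lambda_0N^3}{3m^2}\le\frac{\Lambda_0}{\Lambda}\cdot\frac{dN}3 .
\]
Fix $\beta$ with $\Lambda_0/\Lambda<\beta<1$. By Markov's inequality, there are at most $\beta dN/3$ edges with probability
bounded away from zero.

Choose an outcome with all these properties. Every cycle of $I$ passes through a class. For each cycle of length at most
$2^{k+1}g$, delete all elements of one class on it. Let $H$ be the $3$-graph of the restricted frame. It has $(1-o(1))N$
vertices, so its average degree is at most $d$. A restriction to at most $g$ vertices has at most $2^{k+1}g$ nodes in
its incidence graph, and is therefore acyclic.

Let $S_0$ be independent in $H$. We find $S_0\supset S_1\supset\dots\supset S_k$ such that $|S_i\setminus S_{i+1}|\le h_i$ and
$S_i$ meets at most $h_i$ classes of some $\cP_\sigma$ with $|\sigma|=i$. The last condition holds for $i=0$ since $a_0=1$.
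Given $S_i$ and $\sigma$ with $i<k$, form $S_{i+1}$ by removing the last element of $S_i$ from each class of $\cP_\sigma$ that it meets.
Suppose that $u,w\in S_{i+1}$ and $[u]_{\sigma0}[w]_{\sigma1}\in B_\sigma$, and let $v$ be the element removed from $[u]_\sigma$.
The vertices $u,v,w$ are distinct because $I$ has no cycle of length $3$ or $5$. They form an edge inside $S_0$,
a contradiction. Hence $S_{i+1}$ meets fewer than $h_{i+1}$ classes of $\cP_{\sigma0}$ or of $\cP_{\sigma1}$, as required.

The classes at depth $k$ are singletons, so $|S_k|\le h_k$. For large $m$ we conclude that
\[
|S_0|\le\sum_{i=0}^kh_i=(2-2^{-k})m\le\frac{2\Lambda^{1/2}|V(H)|}{d^{1/2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $g$ exceed the order of every member of $\F$, choose $k\ge1$ with $8^k\ge d$, and put $a_i=8^i$. Then
\[
\Lambda_0<6\sum_{i\ge0}2^{-i}\big(1+(i+1)\log16\big)=12+24\log16<81 .
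\]
Apply Lemma~\ref{random} with $\Lambda=81$. By Lemma~\ref{acyclic}, the resulting $3$-graph is $\F$-free.
\end{proof}

\section{Lower bound for splittable hypergraphs}\label{seclower}
We now prove Theorem~\ref{main}(b). If $F\in\F$ and $F\subset F'$, then $\omega_\F\ge\omega_{F'}$.
The next lemma therefore reduces the problem to the $3$-graphs of basic patterns.

\begin{lemma}\label{glue}
Let $F$ be obtained by gluing $F_1$ and $F_2$. If $\omega_{F_1}(d)$ and $\omega_{F_2}(d)$ tend to infinity, then so does
$\omega_F(d)$.
\end{lemma}

\begin{proof}
Let $z$ be the identified vertex and $f=|V(F)|$. Let $H$ be $F$-free with $N$ vertices and average degree at most $d$.
Let $V_0$ be the set of vertices that play the role of $z$ in no copy of $F_1$, so that $H[V_0]$ is $F_1$-free.
For each $v\notin V_0$, fix a copy in which $v$ plays this role, and draw arcs from $v$ to its other vertices.
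All outdegrees are less than $f$, so the underlying graph has a proper coloring with $2f-1$ colors.
Each color class of $V(H)\setminus V_0$ is $F_2$-free, since a copy of $F_2$ in it would extend to a copy of $F$.
One of these $2f$ sets has at least $N/(2f)$ vertices, and hence average degree at most $2fd$. Thus
$\omega_F(d)\ge(2f)^{-3/2}\min_i\omega_{F_i}(2fd)$.
\end{proof}

\subsection{A minimizing sequence}
For the rest of this section, fix a $3$-graph $F^*$ for which $\omega_0=\liminf_{d\to\infty}\omega_{F^*}(d)$ is finite.
By \eqref{spencer}, $\omega_0>0$. Choose a sequence of $F^*$-free $3$-graphs $H$ and real numbers $n\to\infty$ such that,
with $N=|V(H)|$,
\begin{equation}\label{sequence}
|H|\le Nn^2/3\qquad\text{and}\qquad\alpha(H)\le(\omega_0+o(1))N/n .
\end{equation}
Asymptotic notation refers to this sequence, and \eqref{sequence} remains true for subsequences.
We shall prove that, for every basic pattern $(F,G)$, the $3$-graph $H$ contains $F$ when $n$ is large.
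Then $F^*$ is not the $3$-graph of a basic pattern, and Theorem~\ref{main}(b) follows.

The proof for graphs in \cite{aeks} passes repeatedly to induced subgraphs of lower density. Our choice of $H$ means
that even one such step is impossible. Let $e(S)$ be the number of edges inside $S$.

\begin{lemma}\label{extremal}
Suppose that $pn\to\infty$ and that $S\subset V(H)$ is a random set with $\E|S|=(1+o(1))pN$. Then
$\E\,e(S)\ge(1-o(1))p^3Nn^2/3$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$, and choose $d_0\ge1$ such that $\omega_{F^*}(d)\ge(1-\eps)\omega_0$ for $d\ge d_0$.
For nonempty $S$, put $d=d_0+3e(S)/|S|$. Then $\alpha(H)\ge\alpha(H[S])\ge(1-\eps)\omega_0|S|/d^{1/2}$.
For large $n$, comparison with \eqref{sequence} gives
\[
3e(S)\ge(1-3\eps)\frac{n^2|S|^3}{N^2}-d_0|S|
\]
for all $S$. Take expectations, and use $\E|S|^3\ge(\E|S|)^3$ and $pN=o(p^3Nn^2)$.
\end{proof}

Suppose that $\rho N$ vertices have degree greater than $4n^2$, so $\rho\le1/4$. Deleting them leaves at most
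$(1-4\rho)Nn^2/3$ edges. Lemma~\ref{extremal} gives $1-4\rho\ge(1-\rho)^3-o(1)\ge1-3\rho-o(1)$, so $\rho=o(1)$.
The deletion therefore preserves \eqref{sequence}, and we assume from now on that $H$ has maximum degree at most $4n^2$.

Let $d(xy)$ be the number of edges containing $x$ and $y$. For $\eta>0$, let $G_\eta$ be the graph of pairs with
$d(xy)\ge\eta n$, and let $N_\eta(x)$ be the neighborhood of $x$ in $G_\eta$. Then
\begin{equation}\label{degree}
|N_\eta(x)|\le8n/\eta .
\end{equation}

We obtain our random sets from the next lemma. It is a single round of the reweighting used by Johansson~\cite{johansson}
and by Martinsson and Steiner~\cite{ms}. Basu, Dhawan, and Methuku~\cite{bdm} also apply such reweighting to pairs of large codegree.

\begin{lemma}\label{sampling}
Let $K\ge1$, $p=K/n$, and $M=2Ke^{4K^3}$, and suppose that $M\le n$. Let $X$ and $Y$ be disjoint finite sets, and for each $y\in Y$ let
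$\Gamma(y)\subset X$ have size at most $K^2n$. There is a random set $S\subset X\cup Y$ that contains each element with
probability $p$, is disjoint from $\Gamma(y)$ whenever $y\in S\cap Y$, and satisfies
\[
\Pr(T\subset S)\le p^{|T|}\min\Big\{M,\ 1+\frac Mn\lambda(T)\Big\},\qquad
\lambda(T):=\sum_{\{y,y'\}\subset T\cap Y}|\Gamma(y)\cap\Gamma(y')|,
\]
for all $T\subset X\cup Y$ with $|T|\le3$. The sum is over pairs of distinct elements.
\end{lemma}

\begin{proof}
Select the elements of $X$ independently with probability $p$. Then, independently for each $y$ such that no element of
$\Gamma(y)$ was selected, select $y$ with probability $p(1-p)^{-|\Gamma(y)|}$. Since $(1-p)^{-1}\le e^{2p}$, this number is at most
$pe^{2K^3}\le1$. The first two properties are clear. Put
\[
t=\sum_{y\in T\cap Y}|\Gamma(y)|-\Big|\bigcup_{y\in T\cap Y}\Gamma(y)\Big|\le\min\{2K^2n,\lambda(T)\}.
\]
Then $\Pr(T\subset S)$ is either $0$ or $p^{|T|}(1-p)^{-t}\le p^{|T|}e^{2pt}$. It remains to note that
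$e^{2pt}\le e^{4K^3}\le M$ and $e^{2pt}\le1+2pte^{2pt}\le1+Mt/n$.
\end{proof}

\subsection{Pairs of large codegree}
Two applications of Lemma~\ref{sampling} give all the structure that we need.

\begin{lemma}\label{twopairs}
For every $\eps>0$ there is $\eta>0$ such that, for large $n$, all but at most $\eps Nn^2$ edges of $H$ contain at least two
pairs of $G_\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a subsequence along which $\eta\to0$ and more than $\eps Nn^2$ edges can be written as $abc$ with
$d(ab),d(bc)<\eta n$. By taking a random partition, we find $V(H)=V_1\cup V_2\cup V_3$ and a set $E'$ of at least $\eps Nn^2/27$
such edges with $a\in V_1$, $b\in V_2$, and $c\in V_3$. Define $p$ and $M$ as in Lemma~\ref{sampling}, where $K\to\infty$ so slowly that
$M\le n$ and $MK^2\eta^{1/2}\to0$.

Form $S_1$ by selecting the vertices of $V_1$ independently with probability $p$. For $c\in V_3$, let
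\[
\Gamma(c)=\{b\in V_2: abc\in E'\text{ for some }a\in S_1\}.
\]
Given $S_1$, apply Lemma~\ref{sampling} with $X=V_2$ and $Y=\{c\in V_3:|\Gamma(c)|\le K^2n\}$, and let $S$ be the union of
$S_1$ and the resulting set. No edge of $E'$ lies in $S$. As $\E|\Gamma(c)|\le4n^2p=4Kn$, we have $\Pr(c\notin Y)\le4/K$,
and so $\E|S|=(1-o(1))pN$.

At most $\eta^{1/2}Nn$ pairs have $d(xy)>\eta^{-1/2}n$, and each lies in $S$ with probability at most $Mp^2$.
Form $S'$ by deleting a vertex from each such pair in $S$. The expected loss is at most $MK\eta^{1/2}pN=o(pN)$.
Let $E_0$ be the set of edges of $H$ containing no such pair. Then
\begin{equation}\label{expected}
\E\,e(S')\le p^3\Big(|H|-|E'|+\frac Mn\sum_{e\in E_0}\E\big[\lambda(e)\mid e\cap V_1\subset S_1\big]\Big).
\end{equation}

To bound the sum, consider the tuples $(e,a,a',b,c,c')$ in which $e\in E_0$, the vertices $c,c'\in e\cap V_3$ are distinct, $b\in V_2$, and
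$abc,a'bc'\in E'$. Give such a tuple the weight $p^{|\{a,a'\}\setminus e|}$, which is the conditional probability that $a,a'\in S_1$.
The sum is at most the total weight. Since $e$ contains at most one vertex of $V_1$, there are four cases.
\begin{itemize}
\item $a\ne a'$ and $a,a'\notin e$. There are $O(Nn^2)$ choices for $(e,c,c')$, then at most $4n^2$ for $(a,b)$, and then at most
$\eta n$ for $a'$, since $d(bc')<\eta n$. The total weight is $O(K^2\eta Nn^3)$.
\item $a\ne a'$ and one of them, say $a$, is in $e$. After $(e,c,c')$ is chosen, there are at most $d(ac)\le\eta^{-1/2}n$ choices for $b$,
and at most $\eta n$ for $a'$. The total weight is $O(K\eta^{1/2}Nn^3)$.
\item $a=a'\notin e$. There are $O(Nn^2)$ choices for $abc$, at most $d(ab)<\eta n$ for $c'$, and at most $\eta^{-1/2}n$ for $e$.
The total weight is $O(K\eta^{1/2}Nn^3)$.
\item $a=a'\in e$. Now $abc$ and $c'$ determine $e$, and the total weight is $O(\eta Nn^3)$.
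\end{itemize}
The last term in the parentheses in \eqref{expected} is thus $O(MK^2\eta^{1/2}Nn^2)=o(Nn^2)$. It follows that
$\E\,e(S')\le(1/3-\eps/27+o(1))p^3Nn^2$, contrary to Lemma~\ref{extremal}.
\end{proof}

\begin{lemma}\label{dense}
For all $\eta,\gamma>0$ there is $\delta>0$ such that, for large $n$, all but at most $\gamma N$ vertices $z$ have the following
property. For every $A\subset N_\eta(z)$ with $|A|\ge\gamma n$, there are at least $\delta n^3$ ordered triples $(x,x',w)$ such that
\[
x,x'\in A,\qquad xx'w\in H,\qquad xx',xw\in G_\delta .
\]
\end{lemma}

\begin{proof}
A \emph{flag} on $A$ is a pair of vertices of $A$ together with an edge of $H$ containing it.
We claim that there is $\theta>0$ such that, for large $n$ and all but at most $\gamma N/2$ vertices $z$, every set $A$ as in the
statement has at least $\theta n^3$ flags.

Suppose not. Along a subsequence there is then a set $Z$ of at least $\gamma N/2$ vertices, and for each $z\in Z$ a set
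$A_z\subset N_\eta(z)$ of size at least $\gamma n$ with $o(n^3)$ flags, uniformly in $z$. Choose a partition $V(H)=X\cup Y$ such that
at least a quarter of the ordered pairs $(z,y)$ with $y\in A_z$ have $z\in X$ and $y\in Y$. For $y\in Y$, let
$\Gamma(y)=\{z\in Z\cap X:y\in A_z\}$. This is a subset of $N_\eta(y)$, so by \eqref{degree} we may apply Lemma~\ref{sampling} with
$K\to\infty$ slowly. There are at least $\gamma^2Nn/8$ pairs $zy$ with $z\in\Gamma(y)$, and all of them are in $G_\eta$. Hence at least
$\gamma^2\eta Nn^2/24$ edges never lie in $S$. Moreover,
\[
\sum_{e\in H}\lambda(e)\le\sum_{z\in Z}\ \sum_{\{y,y'\}\subset A_z}d(yy')=o(Nn^3).
\]
If $K$ grows slowly enough, then $\E\,e(S)\le(1/3-\gamma^2\eta/24+o(1))p^3Nn^2$. This contradicts Lemma~\ref{extremal} and proves the claim.

Apply Lemma~\ref{twopairs} with $\eps=\gamma\theta\eta/200$ to obtain $\eta'$. Call a flag \emph{bad} if its edge has fewer than two pairs in $G_{\eta'}$.
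There are at most $3\eps Nn^2$ bad flags, and each is a flag on $N_\eta(z)$ for at most $8n/\eta$ vertices $z$.
So for all but at most $\gamma N/2$ vertices $z$, there are at most $\theta n^3/4$ bad flags on $N_\eta(z)$.

Let $z$ lie in neither exceptional set, let $A$ be as in the statement, and put $\delta=\min\{\eta',\theta/2,\theta\eta^2/128\}$.
At most $\frac12(8n/\eta)^2\delta n\le\theta n^3/4$ flags on $A$ have their pair outside $G_\delta$. Thus at least $\theta n^3/2$ flags on $A$ have
their pair in $G_\delta$ and a second pair of their edge in $G_\delta$. Each gives a different triple of the required form.
\end{proof}

\subsection{Embedding basic patterns}
An \emph{$\eta$-map} of a pattern $(F,G)$ is a map $V(F)\to V(H)$ that sends the triples of $F$ to edges of $H$ and the pairs
of $G$ to edges of $G_\eta$.

\begin{lemma}\label{count}
For every basic pattern with $f$ vertices there is $\eta>0$ such that, for large $n$, the number of $\eta$-maps of the pattern is
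$\Omega(Nn^{f-1})$.
\end{lemma}

\begin{proof}
Lemma~\ref{extremal} with $S=V(H)$ gives $|H|\ge(1/3-o(1))Nn^2$. So for the initial pattern the assertion follows from Lemma~\ref{twopairs}.

Suppose that it holds for a basic pattern $(F,G)$ with $f$ vertices and constant $\eta$, and split this pattern at $x$ over $R$.
Put $r=|R|$, and let $z\in R$ be a neighbor of $x$. Since $G[R]$ is connected, \eqref{degree} shows that there are $O(n^{r-1})$
homomorphisms $\psi:G[R]\to G_\eta$ with any given value of $\psi(z)$. For such a $\psi$ and $a\in N_\eta(\psi(z))$, let $t(\psi,a)$ be the number of
$\eta$-maps of $(F,G)$ that extend $\psi$ and send $x$ to $a$. Since $G$ is connected, $t(\psi,a)=O(n^{f-r-1})$. By assumption,
\begin{equation}\label{total}
\sum_{\psi,a}t(\psi,a)=\Omega(Nn^{f-1}).
\end{equation}

For a constant $\gamma>0$, put $A_\psi=\{a:t(\psi,a)\ge\gamma n^{f-r-1}\}$, and take $\delta$ from Lemma~\ref{dense}.
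Call $\psi$ \emph{good} if $|A_\psi|\ge\gamma n$ and $\psi(z)$ has the property in that lemma. Each of the following three kinds of terms contributes
$O(\gamma Nn^{f-1})$ to \eqref{total}, with an implied constant independent of $\gamma$: those with $a\notin A_\psi$, those with $a\in A_\psi$ and
$|A_\psi|<\gamma n$, and those for which $\psi(z)$ lacks the property. Fix $\gamma$ so small that these account for at most half of \eqref{total}.
A single $\psi$ contributes $O(n^{f-r})$, so there are $\Omega(Nn^{r-1})$ good maps $\psi$.

For each good $\psi$, Lemma~\ref{dense} gives at least $\delta n^3$ ways to place $x,x',w$ with $x$ and $x'$ sent to $A_\psi$.
Each of the two copies of $(F,G)$ can then be completed in at least $\gamma n^{f-r-1}$ ways. The number of $\min\{\eta,\delta\}$-maps of the split pattern is therefore
\[
\Omega\big(Nn^{r-1}\cdot n^3\cdot n^{2(f-r-1)}\big)=\Omega(Nn^{2f-r}).
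\]
The split pattern has $2f-r+1$ vertices, so this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $(F,G)$ be basic with $f$ vertices, and take $\eta$ from Lemma~\ref{count}. The image of a noninjective $\eta$-map is a
connected set of at most $f-1$ vertices in $G_\eta$. By \eqref{degree} there are only $O(Nn^{f-2})$ such maps. So for large $n$ some $\eta$-map is injective, and $H$ contains $F$.
As $H$ is $F^*$-free, we have $F\ne F^*$. Hence $\omega_F(d)\to\infty$ for every basic pattern $(F,G)$, and Lemma~\ref{glue} gives the general case.
\end{proof}

\section{Consequences for related problems}\label{secrelated}
\subsection{Examples}\label{secexamples}
The \emph{cone} over a graph is the $3$-graph obtained by adding one new vertex, the apex, to all its edges. The \emph{expansion}
of a graph is obtained by adding a different new vertex to each edge. Lemma~\ref{closure} shows that the following are splittable.
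\begin{itemize}
\item $F_5$. Split the initial pattern at $w$ over $\{u,v\}$.
\item The cone over any bipartite graph. Take $G$ to be the star at the apex. Splitting at a vertex $x$ other than the apex, over all
the remaining vertices, duplicates $x$. Starting from the initial pattern, we reach the cone over every $K_{s,t}$.
\item The expansion of any graph. For $K_t$, let $G$ consist of $K_t$ and a pair joining each new vertex to one end of its edge.
The case $t=2$ is the initial pattern. Splitting at a vertex of $K_t$ over the other $t-1$ gives a pattern containing the case $t+1$.
\end{itemize}
In particular, Question~\ref{question} has a positive answer for $F_5$ alone and for $C_3$ alone.
The case $\F=\{K_4^{-(3)},C_3\}$ was raised in \cite{cm}; for $C_3$, compare the quantitative result of \cite{bdm}.

If $F$ is contained in no acyclic frame, then the proof of Theorem~\ref{main}(a) gives $\omega_F\le18$. By Theorem~\ref{main}(b) and Lemma~\ref{acyclic},
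a $3$-graph is therefore splittable if and only if it is contained in the $3$-graph of an acyclic frame. This yields simple obstructions.
\begin{itemize}
\item A splittable $F$ has a nonisolated vertex $z$ whose edges all share a second vertex. To see this, root each tree of $I$, and take an edge of $F$
for which the vertex $u$ in \eqref{path} is deepest. One end $z$ of its path is a descendant of $u$. In any edge through $z$, the role of $u$ is played by
$u$ or a descendant of $u$, and so by $u$ itself. Thus $\omega_F\le18$ for every linear $F$ of minimum degree at least two.
\item The $3$-graph $\{xyz,abx,aby,cdx,cdz\}$ is not splittable. The pair $ab$ forces $x$ and $y$ to be equally far from $a$ in $I$, and so at even
distance from each other. The same holds for $x$ and $z$, whereas an edge has only one even distance. This $3$-graph does occur in the construction of
\cite{cm}: take $x,y,z,a,b,c,d$ to be the cells $22,23,32,21,31,12,13$.
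\end{itemize}

\subsection{Ramsey numbers for tight paths and trees}
Let $r(F,t)$ be the least $N$ such that every $F$-free $3$-graph on $N$ vertices has an independent set of size $t$.
The tight path $P_s$ has edges $\{i,i+1,i+2\}$ for $1\le i\le s$. It is known that $r(P_2,t)=\Theta(t^2/\log t)$ \cite{pr} and
$r(P_s,t)=\Theta(t^2)$ for $s\ge4$ \cite{cm}. The case $s=3$ was left open in \cite{cm}, and the upper bound recorded in \cite{bdm} is still $O(t^2)$.

More generally, a \emph{tight tree} is built from one edge by repeatedly adding an edge that consists of a new vertex and two vertices of an old edge.
Nie~\cite{nie} proved that $r(T,t)=\Theta(t^2)$ for every tight tree $T$ whose edges have no common vertex. This condition is also necessary.

\begin{thm}
If the edges of a tight tree $T$ have a common vertex, then $r(T,t)=o(t^2)$. In particular, $r(P_3,t)=o(t^2)$.
\end{thm}

\begin{proof}
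Such a $T$ is the cone over a tree, so it is splittable. In a $T$-free $3$-graph $H$ on $N$ vertices, no link graph contains this tree.
All degrees are therefore at most $CN$ for some $C=C(T)$. So $\alpha(H)\ge\omega_T(CN)(N/C)^{1/2}$, and $\omega_T(CN)\to\infty$.
\end{proof}

\subsection{Slow growth and the Frieze-Mubayi conjecture}
Frieze and Mubayi~\cite{fm} conjectured a bound on the chromatic number that would give $\omega_F(d)=\Omega(\log^{1/2}d)$ for every $F$.
This was disproved in \cite{cm} using an $F$ with $\omega_F$ bounded. One might hope that the conjecture holds whenever
$\omega_F$ is unbounded, but this is false as well. Let $\log^{(k)}$ be the $k$-fold iterated logarithm.

\begin{thm}\label{slow}
For every $k\ge1$ there is a $3$-graph $D_k$ such that $\omega_{D_k}(d)\to\infty$ and
$\omega_{D_k}(d)=O\big((\log^{(k)}d)^{1/2}\big)$.
\end{thm}

\begin{proof}
Every edge of $D_j$ will have one marked vertex. Let $D_0$ be a single edge. To form $D_{j+1}$ from $D_j$, do the following for each edge $e$ of $D_j$ and each
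vertex $z\in e$ that is not marked in $e$. Add new vertices $z'$ and $z''$, the edge $(e\setminus\{z\})\cup\{z'\}$ with the same mark as $e$, and the edge $zz'z''$ with
$z$ marked. Let $G$ join the marked vertex of each edge to its other two vertices. The result of each addition is contained in the split at $z$ over $e\setminus\{z\}$.
So $D_k$ is splittable, and $\omega_{D_k}(d)\to\infty$.

Suppose that $D_k$ lies in an acyclic frame. We show by induction that for $j\le k$, some edge of $D_j$ has a type of length at least $j$.
Let $j<k$, and let $uvw\in D_j$ have type $\sigma$, with roles as in \eqref{path}. The pair $vw$ lies in no other edge, so $u$ is the marked vertex. Then $D_{j+1}$ has edges
$uvw'$ and $ww'w''$. The first has type $\sigma$, so $[w]_{\sigma1}$ and $[w']_{\sigma1}$ are both adjacent to $[u]_{\sigma0}$. If these classes were different,
then $w$ and $w'$ would be at distance $4$ and could not lie in a common edge. So they are equal, and $ww'w''$ has type $\sigma1$.
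This completes the induction. In a frame of depth $k$ all types have length less than $k$, so no acyclic frame of depth $k$ contains $D_k$.

For large $d$, apply Lemma~\ref{random} with $g=|V(D_k)|$, $a_k=\lceil d\rceil$, $a_i=\lceil\log a_{i+1}\rceil$ for $1\le i<k$, and $\Lambda=\Lambda_0+1$.
The terms of $\Lambda_0$ with $i\ge1$ are bounded in terms of $k$, and the term with $i=0$ is $6\log(2ea_1)=O(\log^{(k)}d)$.
\end{proof}

\subsection{Tur\'an's conjecture and the constant $\sqrt2$}
In complementary form, Tur\'an's conjecture (see \cite{keevash}) says that for fixed $k\ge2$, a $3$-graph with $m$ vertices and
independence number at most $k$ has at least $(4/k^2-o(1))\binom m3$ edges. It implies that the constant in Theorem~\ref{latin} is optimal even when
nothing is forbidden.

\begin{thm}
If Tur\'an's conjecture holds, then every $3$-graph $H$ with $N$ vertices and average degree $d$ has $\alpha(H)\ge(\sqrt2-o(1))N/d^{1/2}$ as $d\to\infty$.
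\end{thm}

\begin{proof}
Put $s=\lceil d^{3/4}\rceil$. After replacing $H$ by $s$ disjoint copies of itself, we can divide its vertices into groups of size $s$.
Blow up each vertex into $t$ copies, and add all triples that lie within one group and contain two copies of the same vertex.
The new $3$-graph has at most $t^3(Nd/3+Ns/2)$ edges. An independent set that contains two copies of a vertex contains nothing else from that group.
So the independence number is at most $k=\alpha(H)+2N/s$. As $t\to\infty$, the conjecture gives $Nd/3+Ns/2\ge2N^3/(3k^2)$, whence
\[
\alpha(H)\ge\frac{\sqrt2\,N}{(d+3s/2)^{1/2}}-\frac{2N}{s}=(\sqrt2-o(1))\frac N{d^{1/2}}.\qedhere
\]
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item The proof of Theorem~\ref{main}(b) gives no rate of growth, and Theorem~\ref{slow} shows that no fixed iterated logarithm works for all splittable $F$.
We do not know which $F$ satisfy $\omega_F(d)=\Omega(\log^{1/2}d)$. If $P_3$ does, then $r(P_3,t)=\Theta(t^2/\log t)$.

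\item We have not optimized the constant $18$. Can it be replaced by $\sqrt2+o(1)$ for every $F$ that is not splittable?

\item Lemma~\ref{extremal} has a direct analogue for $k$-uniform hypergraphs, but our analysis of the pairs of large codegree is specific to triples.
We leave Question~\ref{question} open for $k\ge4$.
\end{itemize}

\end{document}
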